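\documentclass[11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\PMF}{\mathrm{PMF}}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Supp}{\mathrm{Supp}}
\DeclareMathOperator{\Int}{int}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof that random mapping classes are principal.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mapping class group, random walk, principal stratum.}
\subjclass[2020]{30F60, 32G15, 60B15}

\begin{abstract}
Gadre and Maher showed that a non-elementary random walk on the mapping
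class group which can reach one principal pseudo-Anosov map is almost
surely principal pseudo-Anosov at all large times. We give a short proof,
by ping-pong on the sphere of projective measured foliations and a count
of brackets around a circle. It uses no coarse geometry, needs no moment
assumption, and gives an exponential rate.
\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $S$ of finite type, with mapping class group
$\Mod(S)$ and Teichm\"uller space $\Teich(S)$. A Teichm\"uller geodesic
is generated by a quadratic differential, and the orders of the zeros and
poles of the differential determine its stratum. The \emph{principal
stratum} is the open one, where the zeros are simple and each puncture is
a simple pole. (If $\Teich(S)$ has complex dimension one, the only
stratum counts as principal.) We call a mapping class \emph{principal} if
it is pseudo-Anosov and its invariant geodesic is in this stratum. This
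property is invariant under conjugation.

A probability distribution $\mu$ on $\Mod(S)$ defines a random walk
$(w_n)_{n \in \Z}$, with $w_0 = 1$ and independent steps
$w_{n-1}^{-1} w_n$ of law $\mu$. By work of Maher \cite{Mah} and Rivin
\cite{Riv}, $w_n$ is pseudo-Anosov with probability tending to one.
Kapovich and Pfaff \cite{KP} asked for its stratum, and Gadre and Maher
\cite[Theorem 1.1]{GM} gave the answer. We prove their theorem in the
following form.

\begin{theorem}\label{main}
Suppose that $\mu$ is a probability distribution on $\Mod(S)$ whose
support
\begin{enumerate}
\item generates a non-elementary subgroup, and
\item generates a semigroup containing a principal mapping class $g$.
\end{enumerate}
Then there are constants $C$ and $\theta < 1$ with
\[ \Prob(w_n \text{ is not principal}) \le C \theta^n
   \quad \text{for all } n \ge 0, \]
and so, almost surely, $w_n$ is principal for all sufficiently large $n$.
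Moreover, for almost every bi-infinite sample path $\omega$, exactly one
Teichm\"uller geodesic $\gamma_\omega$ has the same limit points as
$\omega$, and $\gamma_\omega$ is in the principal stratum.
\end{theorem}

The statement in \cite{GM} assumes in addition a finite first moment, and
gives no rate. Its proof makes the axis of $w_n$ fellow travel
$\gamma_\omega$, and makes $\gamma_\omega$ fellow travel translates of
the axis of $g$. This relies on the hyperbolicity of the curve complex
\cite{MM}, estimates for shadows \cite{MT}, Rafi's fellow travelling and
thin triangle theorems \cite{Raf}, sublinear tracking \cite{Tio}, and the
work of Dahmani and Horbez on random axes \cite{DH}. More recently,
Hamenst\"adt \cite{Ham} used train tracks to construct a hyperbolic
electrification of the curve graph, on which a pseudo-Anosov map is
loxodromic exactly when it is principal. Baik, Choi and Kim \cite{BCK}
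proved that non-elementary random isometries of a hyperbolic space are
eventually loxodromic, with no moment assumption, and Gou\"ezel
\cite{Gou} obtained exponential bounds for linear progress in the same
generality. The results of \cite{Ham} and \cite{BCK} together therefore
already give a way to remove the moment assumption. Our contribution is a
proof that needs none of this theory. The assertion about $w_n$ is
derived from classical facts about measured foliations alone. For the
assertion about $\gamma_\omega$ we also quote, as \cite{GM} does, the
theorem of Kaimanovich and Masur \cite{KM} that the limit points exist.

Here is the strategy. As in \cite{GM}, what matters about the principal
stratum is that it is open. By Brouwer's theorem, it follows that the
mapping classes which play ping-pong on small balls around the fixed
points of $g$ form a semigroup $\Sigma$ of principal elements. We find a
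finite set $A$ of words in $\Supp(\mu)$ such that, for \emph{every}
mapping class $h$, most products $ahb$ with $a, b \in A$ lie in $\Sigma$.
Now write $w_n$ around a circle, and cut it into pieces of the form
$ahb$. If all the pieces lie in $\Sigma$, then $w_n$ is principal. If one
does not, merge it with its two neighbours and try again. The merged
piece has fresh random letters at its two ends, so it is again likely to
lie in $\Sigma$. A union bound shows that it is exponentially unlikely to
run out of pieces.

The set $A$ is an analogue of the finite sets of Abels, Margulis and
Soifer \cite{AMS}, and of the Schottky sets of \cite{BMSS, Gou}; see also
Cumplido and Wiest \cite{CW}. We extract $A$-letters from the walk as in
\cite{Gou}. Repairing a failure with unused randomness nearby is the idea
behind the pivoting arguments of \cite{Gou, BCK, Cho, Pen}. Proposition
\ref{cyclic} replaces the pivotal times of those arguments, and the
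analysis of their conditional laws, by a count of Peierls type.

\section{Teichm\"uller preliminaries}

We assume that $S$ has negative Euler characteristic. Nothing is lost,
since puncturing the torus once changes neither $\Mod(S)$ nor
$\Teich(S)$.

Write $\MF$ for the space of non-zero measured foliations on $S$. Its
projectivization $\PMF$ is a sphere, the Thurston boundary of
$\Teich(S)$. The intersection number $i$ on $\MF \times \MF$ is
continuous, $\Mod(S)$-invariant, homogeneous in each variable, and zero
on the diagonal. Two foliations $\xi$ and $\eta$ \emph{bind} if
\[ i(\xi, \zeta) + i(\eta, \zeta) > 0 \quad \text{for all } \zeta \in \MF. \]
This depends only on their projective classes, and it is an open
condition because $\PMF$ is compact. Taking $\zeta = \xi$ shows that a
binding pair has $i(\xi, \eta) > 0$, so its projective classes are
distinct. Let $\UE \subset \PMF$ be the set of minimal uniquely ergodic
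foliations. We use the following standard facts, for which see
\cite{FLP, Iva, MP}.

\begin{enumerate}
\item[(F1)] If $\lambda \in \UE$ and $i(\lambda, \zeta) = 0$, then
$\zeta$ represents $\lambda$. Hence distinct points of $\UE$ bind.
\item[(F2)] A pseudo-Anosov map $g$ has two fixed points $\lambda^\pm$ in
$\PMF$. They lie in $\UE$, and they are the foliations of its invariant
geodesic. As $n \to \infty$, the maps $g^{\pm n}$ converge to
$\lambda^\pm$ uniformly on compact subsets of
$\PMF \setminus \{\lambda^\mp\}$. In particular, $g$ has no other
periodic points.
\item[(F3)] The fixed point sets of two pseudo-Anosov maps are equal or
disjoint.
\end{enumerate}

A subgroup is \emph{non-elementary} if it contains two pseudo-Anosov maps
with disjoint fixed point sets. Foliations are related to strata by the
following classical theorem.

\begin{theorem}[\cite{HM, GaM}]\label{pairs}
Taking horizontal and vertical foliations defines a $\Mod(S)$-equivariant
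homeomorphism from the bundle of non-zero finite area holomorphic
quadratic differentials over $\Teich(S)$ onto the set of binding pairs in
$\MF \times \MF$.
\end{theorem}

Rescaling the two measures only rescales the differential and moves it
along its geodesic. So binding pairs in $\PMF \times \PMF$ correspond to
oriented Teichm\"uller geodesics. Let $\cP \subset \PMF \times \PMF$ be
the set of binding pairs whose geodesic is in the principal stratum. By
Theorem \ref{pairs}, \emph{$\cP$ is open and $\Mod(S)$-invariant}.

A \emph{binding triple} is a point of $\PMF^3$ whose coordinates bind in
pairs. The action of $\Mod(S)$ on binding triples is properly
discontinuous:

\begin{lemma}\label{triples}
If $T$ and $T'$ are compact sets of binding triples, then $hT$ meets $T'$
for only finitely many $h \in \Mod(S)$.
\end{lemma}

This was observed by Kent and Leininger \cite[Theorem 2.2]{KL}. To keep
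the argument self-contained, we include a short proof in Section
\ref{section:triples}.

The remaining two results are needed only for the assertion about
$\gamma_\omega$. Limits are taken in the Thurston compactification
$\Teich(S) \cup \PMF$.

\begin{enumerate}
\item[(F4)] A Teichm\"uller ray converges to a point $\lambda \in \UE$ if
and only if its vertical foliation $\eta$ represents $\lambda$.
\end{enumerate}

The ``if'' direction is due to Masur \cite{Mas}. Conversely, the
hyperbolic length of $\eta$ is bounded along the ray, so a limit
$\lambda$ satisfies $i(\lambda, \eta) = 0$, and (F1) applies.

\begin{theorem}[{\cite[Theorem 2.2.4]{KM}}]\label{convergence}
Suppose that $\Supp(\mu)$ generates a non-elementary subgroup, and let
$X \in \Teich(S)$. Then almost surely $w_n X$ converges to a point of
$\UE$ as $n \to \infty$. The law $\nu$ of the limit has no atoms, and
satisfies $\nu = \sum_h \mu(h) \, h_* \nu$.
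\end{theorem}

\section{A semigroup of principal mapping classes}

In this section we construct the semigroup $\Sigma$ and the finite set
$A$. By a \emph{ball} we mean a closed topological ball of full dimension
in the sphere $\PMF$.

\begin{lemma}\label{brouwer}
Let $U^-$ and $U^+$ be balls with $U^- \times U^+ \subset \cP$. Then
\[ \Sigma = \{ f \in \Mod(S) \mid f U^+ \subset \Int U^+
   \text{ and } f^{-1} U^- \subset U^- \} \]
is closed under multiplication, and each of its elements is principal.
\end{lemma}

\begin{proof}
The first assertion is immediate. Let $f \in \Sigma$. By Brouwer's
theorem, $f$ fixes a point in each of $U^-$ and $U^+$. Represent these
points by $\xi^-, \xi^+ \in \MF$. They are the foliations of a quadratic
differential $q$ in the principal stratum. Since $f$ preserves
$i(\xi^-, \xi^+) > 0$, there is a $t > 0$ with $f \xi^+ = t \xi^+$ and
$f \xi^- = t^{-1} \xi^-$. By Theorem \ref{pairs}, $fq$ is obtained from
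$q$ by scaling its two transverse measures by $t$ and $t^{-1}$.

If $t = 1$, then $f$ fixes a point of $\Teich(S)$, and so has finite
order. This is impossible, as $f^k U^+ \subset \Int U^+ \ne U^+$ for all
$k \ge 1$. So $t \ne 1$, which means that $f$ is pseudo-Anosov, with
invariant geodesic generated by $q$.
\end{proof}

\begin{proposition}\label{letters}
Let $\mu$ be as in Theorem \ref{main}. There are a semigroup $\Sigma$ of
principal mapping classes, an integer $L \ge 1$, and a non-empty finite
set $A \subset \Supp(\mu^{*L})$, such that for every group element $h$,
\begin{equation}\label{eq:most}
\# \{ (a, b) \in A \times A \mid a h b \notin \Sigma \}
\le \tfrac{1}{64} (\# A)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda^\pm$ be the fixed points of $g$. As $\Supp(\mu)$ generates a
non-elementary subgroup, some $s \in \Supp(\mu)$ does not preserve the
set $\{\lambda^-, \lambda^+\}$. By (F3), applied to $g$ and $sgs^{-1}$,
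neither $s \lambda^+$ nor $s^{-1} \lambda^-$ belongs to this set, so
neither is periodic under $g$. Put $K = 128$, and
\[ u_j = g^j s g^{K - j}, \qquad 1 \le j \le K. \]
The points $u_j \lambda^+ = g^j s \lambda^+$ are distinct and lie in
$\UE$, so they bind in pairs. The same holds for the points
$u_j^{-1} \lambda^- = g^{j - K} s^{-1} \lambda^-$. By openness, there are
balls $U^\pm$, containing $\lambda^\pm$ in their interiors, such that
$U^- \times U^+ \subset \cP$, and such that for $j \ne k$ the sets
$u_j U^+ \times u_k U^+$ and $u_j^{-1} U^- \times u_k^{-1} U^-$ consist
of binding pairs. For $h \in \Mod(S)$, let
\[ E(h) = \{ (j, k) \mid h u_k U^+ \cap u_j^{-1} U^- \ne \varnothing \}. \]

We first arrange that $\# E(h) \le 2K$ for all $h$. If $\# E(h) > 2K$,
then three pairs $(j_1, k_1)$, $(j_2, k_2)$, $(j_3, k_3)$ in $E(h)$ have
the same value of $j - k$ modulo $K$. Their first coordinates are then
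distinct, and so are their second coordinates. Hence
\[ T = u_{k_1} U^+ \times u_{k_2} U^+ \times u_{k_3} U^+
   \quad \text{and} \quad
   T' = u_{j_1}^{-1} U^- \times u_{j_2}^{-1} U^- \times u_{j_3}^{-1} U^- \]
are compact sets of binding triples, and $hT$ meets $T'$. There are
finitely many choices of indices, so by Lemma \ref{triples} only finitely
many $h$ have $\# E(h) > 2K$. For each of these exceptions, once the
balls are small enough, $E(h)$ contains only pairs with
$h u_k \lambda^+ = u_j^{-1} \lambda^-$, and there are at most $K$ such
pairs. Shrinking the balls enlarges no $E(h)$, so after doing so we have
$\# E(h) \le 2K$ for all $h$.

Let $\Sigma$ be the semigroup given by Lemma \ref{brouwer} for these
balls. By (F2), some positive power $\phi = g^N$ maps
$\PMF \setminus U^-$ into $\Int U^+$. It follows that $\phi^{-1}$ maps
$\PMF \setminus U^+$ into $U^-$. The two balls are disjoint, since
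$U^- \times U^+ \subset \cP$. So if $f U^+ \cap U^- = \varnothing$, then
\[ \phi f \phi \, U^+ \subset \phi f U^+ \subset \Int U^+
   \quad \text{and} \quad
   (\phi f \phi)^{-1} U^- \subset \phi^{-1} f^{-1} U^- \subset U^-, \]
that is, $\phi f \phi \in \Sigma$. Taking $f = u_j \phi h \phi u_k$, we
obtain
\[ (\phi u_j \phi) \, h \, (\phi u_k \phi) \in \Sigma
   \quad \text{whenever } (j, k) \notin E(\phi h \phi). \]
As $2K = K^2/64$, the set
$A = \{ \phi u_1 \phi, \dots, \phi u_K \phi \}$ satisfies
\eqref{eq:most}. If $g$ is a product of $d$ elements of $\Supp(\mu)$,
then every element of $A$ is a product of $L = (K + 2N) d + 1$ of them.
\end{proof}

\section{Random products around a circle}

We now show that \eqref{eq:most} forces long random products to be
conjugate into $\Sigma$. This step works in any group.

\begin{proposition}\label{cyclic}
Let $\Sigma$ be a subsemigroup of a group $G$, and let $A \subset G$ be a
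non-empty finite set satisfying \eqref{eq:most} for every $h \in G$. Fix
$c_1, \dots, c_m \in G$, and let $a_1, b_1, \dots, a_m, b_m$ be
independent and uniformly distributed in $A$. Then the probability that
\[ x = (a_1 c_1 b_1)(a_2 c_2 b_2) \cdots (a_m c_m b_m) \]
has no conjugate in $\Sigma$ is at most $64 \cdot 2^{-m}$.
\end{proposition}

\begin{proof}
We may assume that $m \ge 3$. Put $r = \lfloor (m-1)/2 \rfloor$, and
place the indices $1, \dots, m$ around a circle. An \emph{arc} is a
sequence $I = (k, k+1, \dots, l)$ of between $1$ and $m$ cyclically
consecutive indices. Its \emph{ends} are $k$ and $l$, which may coincide.
Set $x_I = (a_k c_k b_k) \cdots (a_l c_l b_l)$, and call $I$ \emph{bad}
if $x_I \notin \Sigma$. Call a set of $r$ arcs a \emph{pattern} if it can
be listed as $I_1, \dots, I_r$ so that
\begin{equation}\label{eq:nested}
\text{for $j < j'$, the arc $I_j$ is disjoint from $I_{j'}$,
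or lies in $I_{j'}$ and avoids its ends.}
\end{equation}

\begin{claim}
If $x$ has no conjugate in $\Sigma$, then some pattern consists of bad
arcs.
\end{claim}

Every partition of the circle into arcs contains a bad arc, because the
product of the corresponding elements $x_I$, in cyclic order, is a
conjugate of $x$. Start with the partition into $m$ single indices. While
at least three arcs remain, pick a bad one, record it, and merge it with
its two neighbours. Each step lowers the number of arcs by two, so we
record $r$ bad arcs $I_1, \dots, I_r$. In every partition after the one
in which it was recorded, $I_j$ lies in a single arc and avoids the ends
of that arc. This gives \eqref{eq:nested}.

\begin{claim}
There are at most $4^m$ patterns.
\end{claim}

By \eqref{eq:nested}, different arcs of a pattern have no end in common.
Write an opening bracket just before the first index of each arc, and a
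closing bracket just after its last index. Any bracket between the two
brackets of an arc $I$ belongs to an arc lying inside $I$. So if we read
around the circle from the opening bracket of $I$, the brackets first
balance at the closing bracket of $I$. A pattern is therefore determined
by two subsets of $\{1, \dots, m\}$, namely its first indices and its
last indices.

\begin{claim}
A given pattern consists of bad arcs with probability at most $64^{-r}$.
\end{claim}

Fix a listing satisfying \eqref{eq:nested}, and let
$I_j = (k, \dots, l)$. Condition on all the random letters except $a_k$
and $b_l$. By \eqref{eq:nested}, this determines
$x_{I_1}, \dots, x_{I_{j-1}}$. It also determines the element $h$ for
which $x_{I_j} = a_k h b_l$. So \eqref{eq:most} gives
\[ \Prob(I_1, \dots, I_j \text{ are bad}) \le
   \tfrac{1}{64} \, \Prob(I_1, \dots, I_{j-1} \text{ are bad}), \]
and the claim follows by induction.

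\medskip

Since $2r \ge m - 2$, the three claims bound the probability in the
proposition by $4^m \, 64^{-r} \le 4^m \, 8^{2-m} = 64 \cdot 2^{-m}$.
\end{proof}

It remains to find such a product inside the random walk.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Sigma$, $L$ and $A$ from Proposition \ref{letters}. Let $\alpha$
be the law of $ba$, where $a$ and $b$ are independent and uniform in $A$.
Its support is a finite subset of $\Supp(\mu^{*2L})$, so
\[ \mu^{*2L} = p \alpha + (1 - p) \beta \]
for some $0 < p < 1$ and some probability distribution $\beta$.

Write $w_n$ as a product of $M = \lfloor n / (2L) \rfloor$ independent
blocks of law $\mu^{*2L}$, followed by an independent remainder. We may
sample each block by tossing a coin which shows heads with probability
$p$. On heads the block is a product $ba$ of two new independent uniform
letters from $A$, and on tails it is drawn from $\beta$. Condition on the
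coins, the blocks drawn from $\beta$, and the remainder. If there are
$m \ge 1$ heads, then
\[ w_n = c_0 \, (b_0 a_1) \, c_1 \, (b_1 a_2) \, c_2 \cdots
   (b_{m-1} a_m) \, c_m, \]
where the $c_k$ are fixed, and the $a_k$ and $b_k$ are independent and
uniform in $A$. This is conjugate to
\[ (a_1 c_1 b_1) \cdots (a_{m-1} c_{m-1} b_{m-1}) \,
   (a_m \, c_m c_0 \, b_0). \]
By Proposition \ref{cyclic}, the conditional probability that $w_n$ is
not principal is at most $64 \cdot 2^{-m}$. This bound is trivially true
for $m = 0$ as well. Averaging over the coins gives
\[ \Prob(w_n \text{ is not principal}) \le
   64 \, (1 - p/2)^{\lfloor n / (2L) \rfloor}. \]
By the Borel--Cantelli lemma, almost surely $w_n$ is principal for all
large $n$.

For the last assertion we combine positive probability with ergodicity,
as in \cite{GM}. The sequences $(w_n)_{n \ge 0}$ and $(w_{-n})_{n \ge 0}$
are independent random walks, with step laws $\mu$ and
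$\check\mu(h) = \mu(h^{-1})$. By Theorem \ref{convergence}, they have
limits $\lambda^+_\omega$ and $\lambda^-_\omega$ in $\UE$, with
non-atomic laws $\nu$ and $\check\nu$. Let $U^\pm$ be neighbourhoods of
the fixed points $\lambda^\pm$ of $g$, with
$U^- \times U^+ \subset \cP$. By (F2), the sets $g^{-k} U^+$ for
$k \ge 1$ cover $\PMF \setminus \{\lambda^-\}$, so
$\nu(g^{-k} U^+) > 0$ for some $k$. Choose $l$ with
$\mu^{*l}(g^k) > 0$. By stationarity,
\[ \nu(U^+) \ge \mu^{*l}(g^k) \, \nu(g^{-k} U^+) > 0. \]
The same argument for $\check\mu$ and $g^{-1}$ gives
$\check\nu(U^-) > 0$. By independence, the event
$(\lambda^-_\omega, \lambda^+_\omega) \in \cP$ has positive probability.
Shifting the sequence of steps translates both limits by $w_1^{-1}$, so
this event is shift invariant. The shift is ergodic, so the event has
probability one. Thus almost surely $(\lambda^-_\omega,
\lambda^+_\omega)$ is the pair of foliations of a geodesic
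$\gamma_\omega$ in the principal stratum. By (F4) and Theorem
\ref{pairs}, $\gamma_\omega$ has limit points $\lambda^\pm_\omega$, and
is the only geodesic which does.
\end{proof}

\section{Proper discontinuity on binding triples}\label{section:triples}

We finish with the proof that was postponed above.

\begin{proof}[Proof of Lemma \ref{triples}]
Fix a complete finite area hyperbolic metric on $S$. Its length function
$\ell$ on $\MF$ is continuous, positive and homogeneous, and we represent
points of $\PMF$ by foliations of length one. Write $y \asymp z$ if $y/z$
lies between two positive constants depending only on $T$, $T'$ and the
metric. By compactness and homogeneity, every $(\xi_1, \xi_2, \xi_3)$ in
$T \cup T'$ satisfies
\[ i(\xi_j, \xi_k) \asymp 1 \ \text{ for } j \ne k,
   \qquad
   i(\xi_1, \zeta) + i(\xi_2, \zeta) \asymp \ell(\zeta)
   \ \text{ for } \zeta \in \MF. \]

Suppose that $h$ takes $(\xi_1, \xi_2, \xi_3) \in T$ to
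$(\eta_1, \eta_2, \eta_3) \in T'$, so that $h \xi_j = t_j \eta_j$ with
$t_j > 0$. Then $i(\xi_j, \xi_k) = t_j t_k \, i(\eta_j, \eta_k)$, so
$t_j t_k \asymp 1$ for $j \ne k$. Hence
$t_1^2 = (t_1 t_2)(t_1 t_3) / (t_2 t_3) \asymp 1$, and likewise
$t_2^2 \asymp 1$. For every essential simple closed curve $c$, we get
\[ \ell(hc) \asymp i(\eta_1, hc) + i(\eta_2, hc)
   = t_1^{-1} i(\xi_1, c) + t_2^{-1} i(\xi_2, c) \asymp \ell(c). \]
Only finitely many curves have length below a given bound. So a fixed
finite collection of curves which fills $S$ has only finitely many
possible images under such elements $h$. The stabilizer of a filling
collection is finite, by the Alexander method \cite[Section 2.3]{FM}, and
the lemma follows.
\end{proof}

\end{document}
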